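\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{{\cal N}}
\newcommand{\calL}{{\cal L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{The Rate--Distortion Region of the Feedforward\\
Gaussian Two--Encoder Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two encoders separately compress the components of a correlated Gaussian
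source. The decoder has side information and, through feedforward, learns each
source sample after reconstructing it. We determine the entire
rate--distortion region under an arbitrary constraint on the error covariance
matrix. This covers every quadratic fidelity criterion, including the
reconstruction of any linear function of the sources, a problem with no
published complete solution in the absence of feedforward. Unlike in the
Wyner--Ziv problem, feedforward strictly improves the fundamental limits. For
example, the difference of the sources can be reconstructed with each encoder
working at the point--to--point rate--distortion function of that difference,
and below an explicit distortion threshold two separate encoders do exactly as
well as a centralized one. The region is attained by a pair of
Schalkwijk--Kailath encoders and by a block--Markov scheme with correlated
quantization noises. The converse rests on a new Gaussian extremal inequality.
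\end{abstract}
{\bf Index Terms:} Feedforward, distributed source coding, side information,
Berger--Tung bounds, dependence balance, extremal inequality.

\section{Introduction}

Revealing past source samples to the decoder, known as feedforward, leaves the
rate--distortion function of a memoryless source unchanged \cite{WM03}, but it
leads to very simple optimal codes \cite{Pradhan,MartinianWornell}. Merhav and
Weissman \cite{MW} showed that both statements survive when the decoder has
side information, and proved their counterparts for channels with state and
feedback. In channel coding the picture changes once there is a second
encoder. Feedback then enlarges the capacity region, and Ozarow \cite{Ozarow}
found the enlarged region exactly in the Gaussian case.

Here we answer the corresponding question in source coding. Let
$\bX_i=(X_{1,i},X_{2,i})^T$ be i.i.d.\ $\calN(0,K)$, where
\[
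K=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad 0<\rho<1 .
\]
Any nondegenerate correlated Gaussian pair takes this form after scaling and a
change of sign. As in \cite{MW}, the source is $\bS_i=\bX_i+\bY_i$, where the
side information $\{\bY_i\}$ is independent of $\{\bX_i\}$ and otherwise
arbitrarily distributed. The case $\bY_i=0$ is that of no side information.
Encoder $j\in\{1,2\}$ maps $(S_{j,1},\ldots,S_{j,n})$ to an index $T_j$, and
the decoder forms $\hat\bS_i(T_1,T_2,\bY^n,\bS^{i-1})$. Write $\preceq$ for
the positive semidefinite order. A triple $(R_1,R_2,D)$, with $D$ a symmetric
$2\times2$ matrix, is \emph{achievable} if for every $\eps>0$ there is a code
in which $T_j$ takes at most $e^{n(R_j+\eps)}$ values and
\begin{equation}\label{eq:dist}
\frac1n\sum_{i=1}^n\Ex(\bS_i-\hat\bS_i)(\bS_i-\hat\bS_i)^T\preceq D+\eps\,\Id .
\end{equation}
All logarithms are natural.

We begin with what any code must satisfy. Let $J$ be uniform on
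$\{1,\ldots,n\}$ and independent of everything else. Put
$\bX=(X_1,X_2)^T=\bX_J$ and $U_j=(T_j,\bY^n,\bX^{J-1},J)$, and write
\begin{equation}\label{eq:I}
I_j=I(\bX;U_j),\qquad I_0=I(\bX;U_1,U_2),\qquad E=\Ex\Cov(\bX|U_1,U_2).
\end{equation}

\begin{observation}\label{obs}
For any code as above, $U_j-X_j-\bX$ is a Markov chain, the left side of
\eqref{eq:dist} is $\succeq E$, and
\[
I_j\le R_j+\eps,\qquad I_0\le I_1+I_2 .
\]
\end{observation}
\emph{Proof:} Given $X_{j,i}$, the other component of $\bX_i$ is independent
of $\bY^n$, $\bX^{i-1}$ and $(X_{j,1},\ldots,X_{j,n})$, and these determine
$T_j$. This gives the Markov chain. The bound by $E$ holds because
$\hat\bS_J-\bY_J$ is a function of $(U_1,U_2)$. By the chain rule,
$nI_j=I(\bX^n;T_j|\bY^n)=H(T_j|\bY^n)$, and likewise
$nI_0=H(T_1,T_2|\bY^n)$. Q.E.D.

The two Markov chains are those of the Berger--Tung outer bound
\cite{Berger,Tung}. The inequality $I_0\le I_1+I_2$ is a source coding
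analogue of the dependence balance constraint of Hekstra and Willems
\cite{HW}. Our main result is that these facts determine the whole region. Let
$\ve_1,\ve_2$ be the standard unit vectors, and let
\[
K_j(R)=\left(K^{-1}+(e^{2R}-1)\ve_j\ve_j^T\right)^{-1}.
\]
This is the error covariance left by an optimal rate--$R$ description of $X_j$
alone. Note that $\det K_j(R)=e^{-2R}\det K$.

\begin{theorem}\label{thm}
For $R_1,R_2\ge0$, the triple $(R_1,R_2,D)$ is achievable if and only if there
is a matrix $\Delta$ with $0\prec\Delta\preceq D$ and
\begin{equation}\label{eq:region}
\Delta\preceq K_1(R_1),\qquad \Delta\preceq K_2(R_2),\qquad
\det\Delta\ge e^{-2(R_1+R_2)}\det K .
\end{equation}
\end{theorem}

Let $\calL$ be the set of $\Delta\succ0$ that satisfy \eqref{eq:region}. It is
compact and convex. For any weight matrix $W\succeq0$, the least weighted mean
square error is therefore $\min_{\Delta\in\calL}\tr(W\Delta)$, a convex program
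in three real variables. Rank--one weights correspond to reconstructing a
linear function of the sources. Here are three cases in closed form.

\begin{corollary}\label{cor}
Let $R_1=R_2=R>0$.
\begin{itemize}
\item[(i)] For $\rho\le\lambda\le1/\rho$, the least mean square error in
$S_1-\lambda S_2$ is $(1+\lambda^2-2\rho\lambda)e^{-2R}$.
\item[(ii)] The least mean square error in $S_1+S_2$ is
\[
2(1+\rho)\,\frac{1-\rho\tanh R}{1+\rho\tanh R}\,e^{-2R}.
\]
\item[(iii)] Let $w=\sqrt{1-\rho^2}$ and $0<d\le w^2/(2+w)$. Both sources can
be reconstructed with mean square error $d$ if and only if
$2R\ge\frac12\log(w^2/d^2)$. This is the rate of a single encoder that sees
both sources.
\end{itemize}
\end{corollary}

It is useful to compare with what is known without feedforward. Oohama
\cite{Oohama} solved the case of a single distortion constraint. Wagner,
Tavildar and Viswanath \cite{WTV} solved the case of one constraint per
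source, and that of linear functions with positive coefficients. In the
setting of (iii) their minimum sum rate is
\[
\frac12\log\frac{w^2}{d^2}+\frac12\log\frac{1+\sqrt{1+4\rho^2d^2/w^4}}{2},
\]
so feedforward is strictly beneficial. For differences, Krithivasan and
Pradhan \cite{KP} showed that lattice codes can beat Berger--Tung coding with
Gaussian test channels. Their scheme needs half a bit more per encoder than
(i). Wagner \cite{Wagner} improved it and obtained converses that are tight to
within one bit in several regimes. To our knowledge, no complete solution has
been published for differences or for a matrix constraint (see \cite{YZX}).
For finite alphabets, the region at low distortions was found very recently
\cite{CSX}. In networks, feedforward has been studied for multiple
descriptions \cite{Pradhan,VP}, where one encoder sees the whole source. We
know of no earlier treatment of separate encoders.

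Section \ref{sec:schemes} proves achievability. Its first scheme runs, at each
encoder, the source coding version \cite{Pradhan,MW} of the
Schalkwijk--Kailath recursion \cite{SK}, with a choice of signs borrowed from
Ozarow \cite{Ozarow}. Its second scheme encodes blocks in reverse order, as in
\cite{MartinianWornell,MW,VP}. Section \ref{sec:converse} proves the converse.
Deriving extremal inequalities along a path of Gaussian perturbations is an
established method (see, e.g., \cite{LV,EU}), and dependence balance has been
combined with Gaussian extremality for the multiple--access channel
\cite{SGK}. The inequality needed here, which allows correlated noises, appears
to be new. Section \ref{sec:examples} proves Corollary \ref{cor}.

\section{Schemes with Correlated Quantization Noises}\label{sec:schemes}

\subsection{The Region in Terms of Test Channels}\label{sec:param}

We use the following elementary fact several times. For $B\succ0$ and
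$\gamma\ge0$,
\begin{equation}\label{eq:fact}
B^{-1}\succeq\gamma\,\ve_j\ve_j^T\quad\Longleftrightarrow\quad\gamma B_{jj}\le1 .
\end{equation}
Moreover, $B^{-1}-\gamma\ve_j\ve_j^T$ is singular exactly when
$\gamma B_{jj}=1$, and its kernel is then spanned by $B\ve_j$.

Let $R_1,R_2>0$ and $\Delta\in\calL$. Then
$\Delta^{-1}-K^{-1}\succeq(e^{2R_j}-1)\ve_j\ve_j^T$ for both $j$, so this
matrix is positive definite. Define
\begin{equation}\label{eq:defs}
\Sigma=(\Delta^{-1}-K^{-1})^{-1},\quad C=K+\Sigma,\quad
r=\frac12\log\frac{\det C}{\det\Sigma},\quad
r_j=\frac12\log\frac{C_{jj}}{\Sigma_{jj}} .
\end{equation}
Consider the test channel $\bU=\bX+\bN$, with $\bN\sim\calN(0,\Sigma)$
independent of $\bX$. The estimator $KC^{-1}\bU$ has error covariance
$\Delta$, and $r=I(\bX;\bU)$, $r_j=I(\bX;U_j)$. By \eqref{eq:fact}, the three
conditions in \eqref{eq:region} read
\begin{equation}\label{eq:region2}
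R_1\le r_1,\qquad R_2\le r_2,\qquad r\le R_1+R_2 .
\end{equation}
Let $c$ and $c'$ be the correlation coefficients of $\Sigma$ and $C$. Then
\[
r_1+r_2-r=\frac12\log\frac{1-c^2}{1-c'^2},
\]
so \eqref{eq:region2} forces $|c|\le|c'|$. Also $c'\ne0$, since
$C_{12}-\Sigma_{12}=\rho\ne0$.

To prove achievability we may scale $\Delta$ down until $r=R_1+R_2$. The pair
$(R_1,R_2)$ then lies on the segment between $(r-r_2,r_2)$ and $(r_1,r-r_1)$.
This is the dominant face of the usual Berger--Tung pentagon, except that the
two noises may now be correlated. We treat $|c|=|c'|$ and $|c|<|c'|$
separately.

\subsection{A Pair of Schalkwijk--Kailath Encoders}\label{sec:sk}

Suppose $|c|=|c'|$, so that $R_j=r_j$. Take $|a_j|=e^{-r_j}$, with signs such
that $a_1a_2C_{12}=\Sigma_{12}$, and let $A=\diag(a_1,a_2)$. Then
\begin{equation}\label{eq:vertex}
\Sigma=ACA,\qquad C=K+ACA,\qquad C_{jl}=\frac{K_{jl}}{1-a_ja_l}.
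\end{equation}
Conversely, any $a_1,a_2$ with $|a_j|=e^{-R_j}$ define, through
\eqref{eq:vertex}, a point of $\calL$ at which \eqref{eq:region2} holds with
three equalities. Fix $\eps>0$, and let $\eta_j=e^{-n(R_j+\eps)}$ and
$L_j=\lceil e^{n(R_j+2\eps)}\rceil$.

\medskip\noindent\underline{Encoding:} Encoder $j$ sends
\[
T_j=\Big\lfloor\eta_j^{-1}\sum_{i=1}^na_j^{i-1}S_{j,i}\Big\rfloor\bmod L_j .
\]

\noindent\underline{Decoding:} Let $\hat U_{j,1}$ be the number of least
absolute value that is congruent to $\eta_jT_j-\sum_ia_j^{i-1}Y_{j,i}$ modulo
$\eta_jL_j$. For $i=1,\ldots,n$, output
$\hat\bS_i=\bY_i+KC^{-1}\hat\bU_i$. Then obtain $\bX_i=\bS_i-\bY_i$ from the
feedforward, and set $\hat\bU_{i+1}=A^{-1}(\hat\bU_i-\bX_i)$.

\medskip\noindent\underline{Analysis:} Let
$\bU_i=\sum_{l=i}^nA^{l-i}\bX_l$, so that $\bU_i=\bX_i+A\bU_{i+1}$. By
\eqref{eq:vertex} and backward induction, $\Cov(\bU_i)\preceq C$. The noise
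$A\bU_{i+1}$ is thus independent of $\bX_i$ with covariance $\preceq\Sigma$,
and $\bX_i-KC^{-1}\bU_i$ has covariance $\preceq\Delta$.

It remains to compare $\hat\bU_i$ with $\bU_i$. The error
$|\hat U_{j,1}-U_{j,1}|$ never exceeds $2|U_{j,1}|+\eta_j$, and it is at most
$\eta_j$ when $|U_{j,1}|+\eta_j<\eta_jL_j/2$. Now $\eta_jL_j\ge e^{n\eps}$, and
$U_{j,1}$ is Gaussian with bounded variance. The exceptional event therefore
contributes a doubly exponentially small amount, and
$\Ex(\hat U_{j,1}-U_{j,1})^2\le2\eta_j^2$ for large $n$. Each step of the
recursion multiplies the error by $1/a_j$. Hence
$\Ex(\hat U_{j,i}-U_{j,i})^2\le2e^{-2n\eps}$ for all $i\le n$, and
$(R_1,R_2,\Delta)$ is achievable.

This also settles the case of a zero rate. If $R_1=0<R_2$, then
\eqref{eq:region} forces $\Delta=K_2(R_2)$. That matrix is attained by running
encoder 2 alone and estimating $\bX_i$ from $\hat U_{2,i}$, because the noise
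in $U_{2,i}$ has variance at most $1/(e^{2R_2}-1)$. The case $R_2=0<R_1$ is
symmetric, and if both rates vanish then $\Delta=K$.

\subsection{A Block--Markov Scheme}\label{sec:bm}

Suppose now that $|c|<|c'|$. We attain the corner $(r-r_2,r_2)$. The other
corner follows by symmetry, and the segment by time sharing, which is
legitimate because the block lengths below do not depend on the law of the
side information.

Take $a_2>0$ with $a_2^2$ slightly below $\Sigma_{22}/C_{22}$, and let
$a_1=\Sigma_{12}/(a_2C_{12})$. As $a_2^2\uparrow\Sigma_{22}/C_{22}$, we have
$a_1^2\to(c/c')^2\,\Sigma_{11}/C_{11}$. We may therefore assume that both
numbers $\sigma_j^2=\Sigma_{jj}-a_j^2C_{jj}$ are positive. With
$A=\diag(a_1,a_2)$,
\begin{equation}\label{eq:split}
\Sigma=ACA+\diag(\sigma_1^2,\sigma_2^2).
\end{equation}

\emph{Quantization and Binning:} We use the conditional Poisson matching lemma
of Li and Anantharam \cite[Lemma 2]{LA}, in the following form. There is a
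random codebook $\Pi$ that assigns to every probability density $p$ on
$\mathbb{R}^m\times\{1,\ldots,L\}$ a point $\Pi(p)$ with density $p$, and that
has the following property. Let $\Omega$ be independent of $\Pi$, let
$\zeta=\Pi(p(\cdot|\Omega))$, let $\Psi$ be a function of $(\Omega,\zeta)$,
and let $q(\cdot|\Psi)$ be any conditional density. Then
\begin{equation}\label{eq:pml}
\Pr\{\Pi(q(\cdot|\Psi))\ne\zeta\}\le
\Ex\min\left\{1,\frac{p(\zeta|\Omega)}{q(\zeta|\Psi)}\right\}.
\end{equation}

Split the source into $k$ blocks of length $m$. In this subsection the
subscript $b$ refers to the entire $b$-th block, and $2\times2$ matrices act on
each of its $m$ positions. For the moment, all terminals share independent
codebooks $\Pi_{j,b}$, and a dummy block $\tilde\bU_{k+1}$ of i.i.d.\
$\calN(0,C)$ pairs.

\medskip\noindent\underline{Encoding:} For $b=k,k-1,\ldots,1$, encoder $j$
does the following.
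\begin{itemize}
\item Let $p$ be the product of the density
$\calN(S_{j,b}+a_j\tilde U_{j,b+1},\sigma_j^2\,\Id)$ on $\mathbb{R}^m$ and the
uniform law on $\{1,\ldots,L_{j,b}\}$.
\item Set $(\tilde U_{j,b},T_{j,b})=\Pi_{j,b}(p)$, and send $T_{j,b}$.
\end{itemize}
Let $G_{j,b}=\tilde U_{j,b}-S_{j,b}-a_j\tilde U_{j,b+1}$. Given the sources, the
side information, the dummy block and all other codebooks, $G_{j,b}$ is
$\calN(0,\sigma_j^2\,\Id)$. So the $G_{j,b}$ are independent of one another,
and of the sources, the side information and the dummy block. Remove the side
information by setting
$U_{j,b}=\tilde U_{j,b}-\sum_{l=b}^ka_j^{l-b}Y_{j,l}$. Then
\[
U_{j,b}=X_{j,b}+N_{j,b},\qquad N_{j,b}=a_jU_{j,b+1}+G_{j,b}.
\]
By \eqref{eq:split} and backward induction, $\bN_b$ is i.i.d.\
$\calN(0,\Sigma)$ and independent of $\bX_b$, while $\bU_b$ is i.i.d.\
$\calN(0,C)$.

\medskip\noindent\underline{Decoding:} For $b=1,\ldots,k$:
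\begin{itemize}
\item If $b\ge2$, compute $\bN_{b-1}=\bU_{b-1}-\bX_{b-1}$ from the previous
step and the feedforward.
\item Decode $U_{2,b}$ with the help of $N_{2,b-1}$.
\item Decode $U_{1,b}$ with the help of $(U_{2,b},N_{1,b-1})$.
\item Output $\hat\bS_b=\bY_b+KC^{-1}\bU_b$. If the decoded $\bU_b$ has squared
norm above $2m\tr C$, output $\bY_b$ instead.
\end{itemize}
To decode $U_{j,b}$, the decoder computes $\Pi_{j,b}(q)$. Here $q$ is the
product of the point mass at $T_{j,b}$ and the conditional density of
$\tilde U_{j,b}$ given $\bY^n$ and the helping variables. For $b=1$ no helping
variables are used.

\medskip\noindent\underline{Analysis:} It suffices to bound the error
probability of each step when the true helping variables are supplied. Apply
\eqref{eq:pml}, with $\Omega$ consisting of the sources, the side information,
the dummy block and all codebooks other than $\Pi_{j,b}$. The logarithm of the
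ratio in \eqref{eq:pml} is $-\log L_{j,b}$ plus a sum of $m$ i.i.d.\ terms,
whose law does not involve $\bY^n$. By the law of large numbers, the error
probability vanishes as $m\to\infty$ if $\frac1m\log L_{j,b}$ exceeds the mean
of these terms by $\eps$.

Let $\bU\sim\calN(0,C)$ and $G_j\sim\calN(0,\sigma_j^2)$ be independent. For
$b\ge2$, the mean for encoder 2 is
\[
h(U_2|a_2U_2+G_2)-h(G_2)=h(U_2)-h(a_2U_2+G_2)=r_2 .
\]
For encoder 1 it is
\begin{align*}
h(U_1|U_2,a_1U_1+G_1)-h(G_1)&=h(U_1|U_2)-h(a_1U_1+G_1|U_2)\\
&=\frac12\log\frac{\det C/C_{22}}{\Sigma_{11}-\Sigma_{12}^2/(a_2^2C_{22})},
\end{align*}
which tends to $r-r_2$ as $a_2^2\uparrow\Sigma_{22}/C_{22}$. For $b=1$ the mean
is $\frac12\log(C_{jj}/\sigma_j^2)$. Choosing first $a_2$ and then a large $k$,
we bring the overall rates arbitrarily close to $(r-r_2,r_2)$.

Now let $m\to\infty$. With probability tending to one, all steps succeed and
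the norm test is passed. On that event the reconstruction errors are
$\bX_b-KC^{-1}\bU_b$, which are i.i.d.\ $\calN(0,\Delta)$ within each block. In
all cases the squared error per sample is at most a constant times
$1+\frac1n\sum_i\|\bX_i\|^2$, which is bounded in $L^2$. Hence the empirical
error covariance converges to $\Delta$ in $L^1$. For large $m$, some fixed
realization of the shared randomness then satisfies \eqref{eq:dist} with
$D=\Delta$. This completes the direct part of Theorem \ref{thm}.

\medskip\noindent Comments:
\begin{enumerate}
\item The quantization noise of each block is built from the description of
the next one. The two descriptions are correlated, so the two noises are
correlated as well, although the encoders never communicate. The condition
$|c|\le|c'|$ says that the noises cannot be more correlated than the
descriptions they are made of.
\item Feedforward exposes the noise to the decoder. The rate spent on
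embedding the next description in that noise is thereby recovered in full.
\item The second scheme needs the feedforward only at the end of each block.
Neither scheme needs any moment condition on the side information.
\end{enumerate}

\section{The Converse}\label{sec:converse}

\subsection{An Extremal Inequality}

Let $\Sigma\succ0$ and $\Delta=(K^{-1}+\Sigma^{-1})^{-1}$, and let $C,r,r_j$
be as in \eqref{eq:defs}. Put
\[
\alpha_j=\Sigma_{jj}C_{jj},\qquad F=\Sigma+\Sigma K^{-1}\Sigma,
\]
so that $1/\alpha_j=1/\Sigma_{jj}-1/C_{jj}$ and $F^{-1}=\Sigma^{-1}-C^{-1}$.
For $\theta_1,\theta_2\ge0$ define
\begin{equation}\label{eq:PW}
P=F^{-1}-\diag(\theta_j/\alpha_j),\qquad
W=\Delta^{-1}\Sigma P\Sigma\Delta^{-1}.
\end{equation}

\begin{claim}\label{claim:ext}
Assume that
\[
\text{(a)}\quad P\succeq0,\qquad\qquad
\text{(b)}\quad\Sigma^{-1}\succeq\diag(\theta_j/\Sigma_{jj}).
\]
Let $\bX\sim\calN(0,K)$, and let $U_1,U_2$ be any random variables such that
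$U_j-X_j-\bX$ for $j=1,2$ and $I_0<\infty$, in the notation of \eqref{eq:I}.
Then
\begin{equation}\label{eq:ext}
\tr(WE)+2(I_0-\theta_1I_1-\theta_2I_2)\ \ge\
\tr(W\Delta)+2(r-\theta_1r_1-\theta_2r_2).
\end{equation}
\end{claim}
\emph{Proof:} Write $U=(U_1,U_2)$. Let $\bB_t$ be a Brownian motion with
covariance $t\Sigma$, independent of $(\bX,U)$, and let $\bV_t=t\bX+\bB_t$.
Define
\begin{gather*}
Q_t=\Cov(\bX|\bV_t)=(K^{-1}+t\Sigma^{-1})^{-1},\qquad
H_t=-\frac{dQ_t}{dt}=Q_t\Sigma^{-1}Q_t,\\
C_t=\Sigma+Q_t,\qquad \Delta_t=(Q_t^{-1}+\Sigma^{-1})^{-1},\qquad
E_t=\Ex\Cov(\bX|U,\bV_t).
\end{gather*}
At $t=0$ the last three matrices are $C$, $\Delta$ and $E$. We measure the
departure from the Gaussian test channel by
\[
Z_t=\Sigma\Delta_t^{-1}(\Delta_t-E_t)\Delta_t^{-1}\Sigma .
\]

\emph{Step 1: $Z_t$ is nondecreasing.} Let $s>t$ and
$\hat\bX=\Ex[\bX|U,\bV_t]$. We have
$\Delta_s^{-1}=\Delta_t^{-1}+(s-t)\Sigma^{-1}$. The estimator
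\[
\tilde\bX=\Delta_s\big(\Delta_t^{-1}\hat\bX+\Sigma^{-1}(\bV_s-\bV_t)\big)
\]
therefore satisfies
\[
\Delta_s^{-1}(\bX-\tilde\bX)=\Delta_t^{-1}(\bX-\hat\bX)-\Sigma^{-1}(\bB_s-\bB_t),
\]
and the two terms on the right are independent. Since $\bV_t-(t/s)\bV_s$ is
independent of $(\bX,U,\bV_s)$, no function of $(U,\bV_t,\bV_s)$ has smaller
error covariance than $E_s$. Thus
\[
\Delta_s^{-1}E_s\Delta_s^{-1}\preceq
\Delta_t^{-1}E_t\Delta_t^{-1}+\Delta_s^{-1}-\Delta_t^{-1},
\]
which is $Z_s\succeq Z_t$.

\emph{Step 2: The informations in terms of $Z_t$.} The I--MMSE relation
\cite[Theorem 2]{GSV} states that, for any input $\bX$ with finite second
moment,
\[
\frac{d}{dt}I(\bX;\bV_t)=\frac12\tr\big(\Sigma^{-1}\Ex\Cov(\bX|\bV_t)\big).
\]
Apply it with and without conditioning on $U$, and subtract. The difference
$I(\bX;\bV_t)-I(\bX;\bV_t|U)$ equals $I(U;\bV_t)$. It tends to $I_0$ as
$t\to\infty$, by data processing and lower semicontinuity. Hence
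\begin{equation}\label{eq:I0}
2I_0=\int_0^\infty\tr(H_t\Gamma_t)\,dt,\qquad
\Gamma_t=Q_t^{-1}(Q_t-E_t)Q_t^{-1}\succeq0 .
\end{equation}
From $\Sigma\Delta_t^{-1}=C_tQ_t^{-1}$ and $Q_t-\Delta_t=Q_tC_t^{-1}Q_t$ we get
\begin{equation}\label{eq:GZ}
C_t\Gamma_tC_t=C_t+Z_t .
\end{equation}
Also, $\tr(H_tC_t^{-1})=-\frac{d}{dt}\log\det C_t$ integrates to $2r$.
Therefore
\begin{equation}\label{eq:I0Z}
2(I_0-r)=\int_0^\infty\tr\big(C_t^{-1}H_tC_t^{-1}Z_t\big)\,dt .
\end{equation}
Both eigenvalues of $H_t$ are of exact order $(1+t)^{-2}$, and
$\Sigma\preceq C_t\preceq C$. So \eqref{eq:I0}, \eqref{eq:GZ} and $I_0<\infty$
imply
\begin{equation}\label{eq:int}
\int_0^\infty\|Z_t\|\,(1+t)^{-2}\,dt<\infty .
\end{equation}

Next consider $U_j$ alone. The Gaussian residual
\[
\bX-\Ex[\bX|\bV_t]-\frac{Q_t\ve_j}{(Q_t)_{jj}}\big(X_j-\Ex[X_j|\bV_t]\big)
\]
is independent of $(X_j,\bV_t)$. By the Markov chain, it is also independent of
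$(U_j,X_j,\bV_t)$. So $\Ex[\bX|U_j,\bV_t]-\Ex[\bX|\bV_t]$ is a scalar multiple
of $Q_t\ve_j$, and for some $\gamma_{j,t}\ge0$,
\[
Q_t-\Ex\Cov(\bX|U_j,\bV_t)=\gamma_{j,t}\,Q_t\ve_j\ve_j^TQ_t .
\]
As in \eqref{eq:I0}, $2I_j=\int_0^\infty\gamma_{j,t}(H_t)_{jj}\,dt$. Further
conditioning reduces the error covariance, so
$\Gamma_t\succeq\gamma_{j,t}\ve_j\ve_j^T$. The $(j,j)$ entry of \eqref{eq:GZ}
now gives $\gamma_{j,t}(C_t)_{jj}^2\le(C_t)_{jj}+(Z_t)_{jj}$. Since
$(H_t)_{jj}/(C_t)_{jj}$ integrates to $2r_j$, we obtain
\begin{equation}\label{eq:IjZ}
2(I_j-r_j)\le\int_0^\infty\frac{(H_t)_{jj}}{(C_t)_{jj}^2}\,(Z_t)_{jj}\,dt .
\end{equation}
Define
\[
P_t=\Sigma^{-1}-C_t^{-1}
-\diag\left(\theta_j\Big[\frac1{\Sigma_{jj}}-\frac1{(C_t)_{jj}}\Big]\right),
\]
so that $P_0=P$ and $P_t\to0$ as $t\to\infty$. Writing $P_t'$ for its
derivative, \eqref{eq:I0Z} and \eqref{eq:IjZ} combine into
\begin{equation}\label{eq:comb}
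2(I_0-r)-2\sum_{j}\theta_j(I_j-r_j)\ge\int_0^\infty\tr(-P_t'Z_t)\,dt .
\end{equation}

\emph{Step 3: $P_t\succeq0$ for all $t>0$.} We have
\[
\Sigma^{-1}-C_t^{-1}=(\Sigma+\Sigma Q_t^{-1}\Sigma)^{-1}=(F+t\Sigma)^{-1}.
\]
By (a) and (b), for every vector $x$,
\begin{align*}
x^T(F+t\Sigma)^{-1}x
&=\min_{y+z=x}\big[y^TF^{-1}y+z^T(t\Sigma)^{-1}z\big]\\
&\ge\min_{y+z=x}\sum_j\theta_j
\Big[\frac{y_j^2}{\alpha_j}+\frac{z_j^2}{t\Sigma_{jj}}\Big]
=\sum_j\frac{\theta_jx_j^2}{\alpha_j+t\Sigma_{jj}} .
\end{align*}
On the other hand, \eqref{eq:fact} gives
$Q_t^{-1}\succeq(1+t/\Sigma_{jj})\ve_j\ve_j^T$, and hence
$1/(Q_t)_{jj}\ge1+t/\Sigma_{jj}$. Thus
\[
\frac1{\Sigma_{jj}}-\frac1{(C_t)_{jj}}
=\frac1{\Sigma_{jj}+\Sigma_{jj}^2/(Q_t)_{jj}}
\le\frac1{\alpha_j+t\Sigma_{jj}} .
\]
The last two displays show that $P_t\succeq0$.

\emph{Step 4: Integration by parts.} By Step 1,
$Z_t=Z_0+\int_{[0,t]}dZ_s$ for almost every $t$, where $dZ$ is a measure with
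positive semidefinite values. Since $\|P_t'\|=O((1+t)^{-2})$, the bound
\eqref{eq:int} justifies Fubini's theorem. Using Step 3,
\[
\int_0^\infty\tr(-P_t'Z_t)\,dt=\tr(PZ_0)+\int_{[0,\infty)}\tr(P_s\,dZ_s)
\ge\tr(PZ_0)=\tr\big(W(\Delta-E)\big).
\]
Together with \eqref{eq:comb}, this is \eqref{eq:ext}. Q.E.D.

\medskip
Condition (a) will come for free from an optimization over $\calL$. Condition
(b) is the delicate one, and the next claim shows that it follows from (a) in
the cases we need.

\begin{claim}\label{claim:ab}
If $\theta_1\theta_2=0$, or if $|c|=|c'|$, then (a) implies (b).
\end{claim}
\emph{Proof:} By \eqref{eq:fact}, $K^{-1}\succeq\ve_j\ve_j^T$, so
$F_{jj}\ge\Sigma_{jj}+\Sigma_{jj}^2=\alpha_j$. By (a) and \eqref{eq:fact},
$\theta_jF_{jj}\le\alpha_j$. Hence $\theta_j\le1$. If one of the $\theta_j$
vanishes, (b) follows from \eqref{eq:fact}.

Suppose $|c|=|c'|$, so that \eqref{eq:vertex} holds for suitable $a_1,a_2$.
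Then $\Sigma^{-1}=A^{-1}C^{-1}A^{-1}$ and $\det C=(1-c^2)C_{11}C_{22}$, which
give
\begin{align*}
(F^{-1})_{jj}&=\frac{a_j^{-2}-1}{(1-c^2)C_{jj}}=\frac1{(1-c^2)\alpha_j},\\
(F^{-1})_{12}&=-\frac{C_{12}(1-a_1a_2)}{a_1a_2\det C}
=-\frac{\omega\rho}{(1-c^2)\sqrt{\alpha_1\alpha_2}},
\end{align*}
where $\omega$ is the sign of $a_1a_2$. With $y_j=1-(1-c^2)\theta_j$ we thus
have
\begin{equation}\label{eq:Pnorm}
(1-c^2)\diag(\sqrt{\alpha_j})\,P\,\diag(\sqrt{\alpha_j})
=\begin{pmatrix}y_1&-\omega\rho\\-\omega\rho&y_2\end{pmatrix}.
\end{equation}
Normalizing in the same way,
\[
(1-c^2)\diag(\sqrt{\Sigma_{jj}})
\big[\Sigma^{-1}-\diag(\theta_j/\Sigma_{jj})\big]\diag(\sqrt{\Sigma_{jj}})
=\begin{pmatrix}y_1&-c\\-c&y_2\end{pmatrix}.
\]
It therefore suffices to show that $|c|\le\rho$. By \eqref{eq:vertex},
\[
c^2=c'^2=\rho^2\,\frac{(1-a_1^2)(1-a_2^2)}{(1-a_1a_2)^2}
=\rho^2\left[1-\frac{(a_1-a_2)^2}{(1-a_1a_2)^2}\right]\le\rho^2 .
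\]
Q.E.D.

\subsection{Proof of the Converse Part}\label{sec:kkt}

Let $(R_1,R_2,D)$ be achievable, and assume first that $R_1,R_2>0$. Suppose
that no $\Delta\in\calL$ satisfies $\Delta\preceq D$. The sum of $\calL$ and the
positive semidefinite cone is closed and convex and does not contain $D$. So
there is a nonzero $W\succeq0$ with
\begin{equation}\label{eq:sep}
\tr(WD)<\min_{\Delta\in\calL}\tr(W\Delta).
\end{equation}

This convex program is strictly feasible. Indeed, take
$\Sigma=\diag(1/(e^{2R_j}-1))$. Then $r_j=R_j$ and $c=0\ne c'$, so
$r<R_1+R_2$. Scaling the corresponding $\Delta$ down slightly makes all three
constraints strict.

Let $\Delta$ be a minimizer, with $\Sigma$ as in \eqref{eq:defs}, and write the
third constraint in terms of $\log\det\Delta$. The Karush--Kuhn--Tucker
conditions give $\mu\ge0$ and $\Lambda_1,\Lambda_2\succeq0$ such that
\begin{equation}\label{eq:kkt}
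W=\mu\Delta^{-1}-\Lambda_1-\Lambda_2,\qquad
(K_j(R_j)-\Delta)\Lambda_j=0,\qquad \mu(R_1+R_2-r)=0 .
\end{equation}
Since $W\succeq0$ is nonzero, $\mu>0$. Rescale $W$ so that $\mu=1$. In
particular, $r=R_1+R_2$.

To identify $\Lambda_j$, note that
\[
K_j(R_j)-\Delta=K_j(R_j)\big[\Sigma^{-1}-(e^{2R_j}-1)\ve_j\ve_j^T\big]\Delta .
\]
By the statement after \eqref{eq:fact}, this matrix is singular only if
$r_j=R_j$, and its kernel is then spanned by $\Delta^{-1}\Sigma\ve_j$. Hence,
for some $\theta_j\ge0$,
\begin{equation}\label{eq:Lambda}
\Lambda_j=\frac{\theta_j}{\alpha_j}\,
\Delta^{-1}\Sigma\ve_j\ve_j^T\Sigma\Delta^{-1},\qquad \theta_j(r_j-R_j)=0 .
\end{equation}
Since $\Sigma F^{-1}\Sigma=\Sigma-\Sigma C^{-1}\Sigma=\Delta$, the matrix $W$
in \eqref{eq:kkt} has exactly the form \eqref{eq:PW}. Condition (a) holds
because $W\succeq0$. If both $\theta_j$ are positive, then
$r_1+r_2=R_1+R_2=r$, that is, $|c|=|c'|$. So (b) holds in every case, by Claim
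\ref{claim:ab}. By \eqref{eq:fact}, (b) implies $\theta_j\le1$.

Now take a code that satisfies \eqref{eq:dist} at rates $R_j+\eps$. Observation
\ref{obs} and Claim \ref{claim:ext} give
\begin{align*}
\tr(WD)+\eps\tr W\ \ge\ \tr(WE)
&\ge\tr(W\Delta)+2(R_1+R_2-I_0)-2\sum_j\theta_j(R_j-I_j)\\
&\ge\tr(W\Delta)+2\sum_j(1-\theta_j)(R_j-I_j)\\
&\ge\tr(W\Delta)-4\eps .
\end{align*}
Letting $\eps\to0$ contradicts \eqref{eq:sep}.

If a rate is zero, apply the above to $(R_1+\delta,R_2+\delta,D)$ and let
$\delta\downarrow0$. The resulting matrices are $\preceq K$ and have
determinants bounded away from zero. Any limit point of them satisfies
\eqref{eq:region} and is $\preceq D$. This completes the proof of Theorem
\ref{thm}. Q.E.D.

\section{Linear Functions and Individual Distortions}\label{sec:examples}

\emph{Proof of Corollary \ref{cor}:} The conditions \eqref{eq:kkt} are also
sufficient for optimality. Hence a point of the form \eqref{eq:vertex}, with
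$|a_j|=e^{-R_j}$, minimizes $\tr(W\Delta)$ over $\calL$ for every $W$ given by
\eqref{eq:PW} with $\theta_1,\theta_2\ge0$. When $|a_1|=|a_2|$ we have
$\alpha_1=\alpha_2$. Then $P$ is a positive multiple of the matrix on the right
of \eqref{eq:Pnorm}, in which $y_1,y_2\le1$ may be chosen freely. Let
$\delta=e^{-2R}$.

(i) Take $a_1=a_2=e^{-R}$. Then $\Sigma=\frac{\delta}{1-\delta}K$ and
$\Delta=\delta K$, so $W$ is a positive multiple of $P$. The choice
$y_1=\rho/\lambda$, $y_2=\rho\lambda$ is allowed for
$\rho\le\lambda\le1/\rho$. It makes $W$ a positive multiple of $\ell\ell^T$
with $\ell=(1,-\lambda)^T$. The least error is thus $\delta\,\ell^TK\ell$.

(ii) Take $a_1=-a_2=e^{-R}$ and $y_1=y_2=\rho$. Then $P$ is a positive multiple
of $\ell\ell^T$ with $\ell=(1,1)^T$. This vector is an eigenvector of $K$, $C$
and $\Sigma$, with respective eigenvalues
\[
1+\rho,\qquad \frac1{1-\delta}+\frac\rho{1+\delta},\qquad
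\delta\Big(\frac1{1-\delta}-\frac\rho{1+\delta}\Big).
\]
So $W$ is also a positive multiple of $\ell\ell^T$. Evaluating
$\ell^T\Delta\ell$ from $\Delta=KC^{-1}\Sigma$ and
$(1-\delta)/(1+\delta)=\tanh R$ gives the stated value.

(iii) If $\Delta\in\calL$ has both diagonal entries at most $d$, then
$d^2\ge\det\Delta\ge\delta^2w^2$, which is the stated rate bound. For the
direct part, let $\delta=d/w$. The matrix $K_j(R)$ has determinant
$\delta w^2$ and trace $\delta(2-w^2)+w^2$, so
\[
\det\big(K_j(R)-d\,\Id\big)=\delta w(1-w)\big[w-\delta(2+w)\big].
\]
This is nonnegative when $d\le w^2/(2+w)$. The $(j,j)$ entry of
$K_j(R)-d\,\Id$ is $\delta-d>0$. Hence $d\,\Id\in\calL$. Q.E.D.

\medskip\noindent Comments:
\begin{enumerate}
\item The optima in (i) and (ii) are attained by the scheme of Section
\ref{sec:sk}, in which each encoder quantizes a single real number. Equal
signs of $a_1,a_2$ serve the difference, and opposite signs serve the sum. In
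(i), the decoder needs only the past values of the function itself, since
$U_{1,i}-\lambda U_{2,i}$ obeys the same recursion as its two terms.
\item For $\Delta\in\calL$, the eigenvalues of $K_2(R_2)^{-1}\Delta$ are at
most $1$ and have product at least $e^{-2R_1}$. Hence
$\Delta\succeq e^{-2R_1}K_2(R_2)$, and in particular
$\Delta_{11}\ge e^{-2R_1}(1-\rho^2+\rho^2e^{-2R_2})$. This is Oohama's formula
\cite{Oohama}, which is attainable without feedforward. So when only $S_1$ is
wanted, the conclusion of \cite{MW} that feedforward does not help extends to
side information compressed at any rate. The gain requires a fidelity
criterion that involves both sources.
\item Theorem \ref{thm} is also an outer bound for the matrix--constrained
problem without feedforward, which it does not resolve. With feedforward, the
regions for three or more encoders, for vector sources and for finite
alphabets remain open.
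\end{enumerate}

\end{document}
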